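\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restateA}{Theorem \ref{t:main}}
\newtheorem*{restateB}{Theorem \ref{t:gauge}}
\newtheorem*{restateC}{Corollary \ref{c:sigma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

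\title{Borel sets with prescribed intersections with every line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an old open problem whether a Borel subset of the plane can meet every line in exactly two points. We solve the version of this problem in which the counting measure is replaced by a Hausdorff measure of positive dimension. Let $0<s<k<d$, and let $f$ be any Borel function from the space of $k$-dimensional affine subspaces of $\mathbb{R}^d$ to $[0,\infty]$. We construct a Borel set $M$ such that $\mathcal{H}^s(M\cap V)=f(V)$ for every such subspace $V$, without exception. The construction is random.

For lines we give a deterministic construction, which also works for gauge functions tending to zero arbitrarily slowly.

For the counting measure the problem remains open, but we show that no Borel set of $\sigma$-finite $\mathcal{H}^{d-k}$ measure meets every $k$-dimensional affine subspace in exactly $n$ points, for any $n\ge1$.
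\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much can be prescribed about a set that has to meet every line? Balka, Elekes, Kiss, Nagy and Po\'or \cite{BEKNP} showed that it can be small in the additive sense: some compact subset of the unit square meets every line that meets the square, and has a nowhere dense sumset. In this paper we try to control the intersections themselves.

The classical result of this kind is due to Mazurkiewicz \cite{Maz}, who proved in 1914 that there is a \emph{two-point set}, a planar set meeting every line in exactly two points. The same argument gives \emph{$n$-point sets} for all $n\ge2$, and Bagemihl and Erd\H{o}s \cite{BE} allowed the size of the intersection to depend on the line. These constructions use the axiom of choice, and the following question has long been open; see \cite{Mau} and \cite[Problem 5.1]{Open}.

\begin{question}[\textbf{The two-point set problem}]\label{q:two}
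Is there a Borel set in the plane that meets every line in exactly two points?
\end{question}

No two-point set is $F_\sigma$ \cite{Lar,BB}, and neither is any $n$-point set \cite{BDM}, while Miller \cite{Mil} constructed a coanalytic two-point set assuming $V=L$.

The counting measure is the Hausdorff measure $\HH^0$, so the question has an analogue for each $\HH^s$ with $0\le s\le1$. For $s=1$ the answer is negative: Kolountzakis and Papadimitrakis \cite{KP} proved that no measurable planar set meets almost every line in length $1$. (See \cite{KPf} for recent work on this problem in higher dimensions.) Our main result gives a positive answer for all intermediate $s$, in every dimension and codimension. Moreover, the measures of the intersections obey no constraint whatsoever.

Let $1\le k<d$ be integers, and let $A(d,k)$ be the space of $k$-dimensional affine subspaces of $\R^d$. We call these subspaces \emph{flats}.

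\begin{restateA}
Let $0<s<k$. For every Borel function $f\colon A(d,k)\to[0,\infty]$ there is a Borel set $M\subseteq\R^d$ such that
\[\HH^s(M\cap V)=f(V)\qquad\text{for every }V\in A(d,k).\]
\end{restateA}

For example, some planar Borel set meets every line in a set of $\HH^{1/2}$ measure exactly $2$. Another one meets the lines of a given Borel family in infinite $\HH^{1/2}$ measure, and all other lines in measure zero.

The range of $s$ is optimal. For $s=k$, Fubini's theorem forces the integral of $f$ over a family of parallel flats to be independent of their direction. For $s=0$, the function $f\equiv1$ is impossible, since any two points lie on a common flat.

For lines we can come arbitrarily close to the counting measure.

\begin{restateB}
Let $h$ be a gauge function such that $h(r)/r^s$ is non-increasing for some $0<s<1$. For every Borel function $f\colon A(d,1)\to[0,\infty]$ there is a Borel set $M\subseteq\R^d$ such that $\HH^h(M\cap L)=f(L)$ for every line $L$.
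\end{restateB}

Such gauges include $\sqrt{\omega}$ for every concave gauge $\omega$, so they can tend to zero as slowly as we please.

The earlier result closest in spirit is Falconer's digital sundial theorem \cite{Fal}, which prescribes the projections of a set in almost every direction, up to null sets. We cannot discard even a single flat. We therefore give each flat $V$ a large subset $A_V$ of its own, in such a way that the union of \emph{all} the other sets $A_{V'}$ meets $V$ in a null set. (K\'atay \cite{Kat} proved a similar property, with respect to length, for the lines of a typical Besicovitch set.) The mechanism is a relative of the Venetian blind construction. A flat which is almost parallel to a cloud of thin plates collects the same mass from them as any other flat, but it does so in fewer pieces, so its intersection with the cloud is cheaper to cover. We place the plates at random and control all flats by a union bound over polynomially many of them. This device is borrowed from \cite{BEKNP} and from the work of Shmerkin and Suomala \cite{SS}.

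We do not answer Question \ref{q:two} itself, but we obtain a partial negative result. Mauldin \cite{Mau} proved that a two-point set cannot be a union of countably many rectifiable sets and a set of length zero, and gave some extensions to $n$-point sets. For Borel sets we sharpen this by allowing a purely unrectifiable part of $\sigma$-finite measure, and we treat all dimensions.

\begin{restateC}
Let $n\ge1$. No Borel set $M\subseteq\R^d$ of $\sigma$-finite $\HH^{d-k}$ measure meets every $k$-dimensional affine subspace in exactly $n$ points.
\end{restateC}

Section \ref{sec:systems} reduces the two existence theorems to the construction of a certain system of compact sets. The two constructions are carried out in Sections \ref{sec:plates} and \ref{sec:shells}. Section \ref{sec:negative} contains the negative result and can be read on its own. Some open problems are collected in Section \ref{sec:open}.

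\section{Preliminaries}

Let $G(d,k)$ be the space of $k$-dimensional linear subspaces of $\R^d$. The \emph{direction} $\vec V$ of a flat $V$ is the member of $G(d,k)$ parallel to it. We write $\pr_W$ for the orthogonal projection onto $W$, and use the metric $\dist(U,W)=\|\pr_U-\pr_W\|$ on $G(d,k)$. This is the sine of the largest principal angle between $U$ and $W$, so
\begin{equation}\label{e:metric}
\dist(U,W)=\max\{|\pr_We| : e\in U^\perp,\ |e|=1\}.
\end{equation}
We fix a closed ball $B$ whose interior contains the closed $1$-neighbourhood of $[0,1]^d$.

A \emph{gauge function} is a continuous non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. For $0<\delta\le\infty$, let $\HH^h_\delta(A)$ be the infimum of $\sum_ih(\diam A_i)$ over the countable covers of $A$ by sets of diameter less than $\delta$. Open covers give the same value. The Hausdorff measure $\HH^h=\lim_{\delta\to0}\HH^h_\delta$ has no atoms, and has the same null sets as $\HH^h_\infty$. For $h(r)=r^s$ we write $\HH^s$. All our gauges satisfy $h(2r)\le2^kh(r)$.

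A \emph{disc} is a closed $k$-dimensional ball in a flat. Integrals over flats and their subsets are taken with respect to $k$-dimensional Lebesgue measure. For a Borel function $u\ge0$ and a flat $V$, put
\[[u]_V=\sup\left\{\frac{1}{h(\diam D)}\int_Du : D\subseteq V\text{ is a disc}\right\}.\]
We use the mass distribution principle in the following form.

\begin{lemma}\label{l:mass}
Let $F_1\supseteq F_2\supseteq\cdots$ be compact sets, and let $u_j\ge0$ vanish outside $F_j$. If $\int_Vu_j\ge c$ and $[u_j]_V\le C$ for all $j$, then $\HH^h(V\cap\bigcap_jF_j)\ge 2^{-k}c/C$.
\end{lemma}

\begin{proof}
An open cover $(A_i)$ of $V\cap\bigcap_jF_j$ covers $V\cap F_j$ for some $j$. Each $A_i\cap V$ lies in a disc of diameter $2\diam A_i$. Hence $c\le\int_Vu_j\le2^kC\sum_ih(\diam A_i)$.
\end{proof}

We also need two standard tail estimates. A Poisson random variable $N$ satisfies
\begin{equation}\label{e:poisson}
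\mathbb{P}(N\ge m)\le(3\,\mathbb{E}N/m)^m\qquad(m>0).
\end{equation}
If $X$ is a Poisson point process, $0\le g\le b$, and $S=\sum_{y\in X}g(y)$ has mean at most $1$, then Bernstein's inequality gives
\begin{equation}\label{e:bernstein}
\mathbb{P}(|S-\mathbb{E}S|\ge t)\le2\exp(-t^2/(4b))\qquad(0<t\le1).
\end{equation}

\section{Separating the directions}\label{sec:systems}

Put $\beta_j=2^{-j-1}$. Fix finite Borel partitions $\PP_1,\PP_2,\dots$ of $G(d,k)$, each refining the previous one, such that the cells of $\PP_j$ have diameter at most $\beta_j$. Cells of different generations are regarded as different objects. Let $J_j(W)$ be the cell of $\PP_j$ containing $W$, and choose a direction $W_J$ in each cell $J$. We say that $U\in G(d,k)$ is \emph{far from} $J\in\PP_j$ if $\dist(U,W_J)\ge2\beta_j$.

\begin{fact}\label{f:vectors}
For each $J\in\PP_j$ and $\alpha>0$ there are unit vectors $e_1,\dots,e_m$ such that $|\pr_We_i|\ge\beta_j$ for all $W\in J$ and all $i$, while every $U$ far from $J$ satisfies $|\pr_Ue_i|\le\alpha$ for some $i$.
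\end{fact}

\begin{proof}
Take an $\alpha$-net $U_1,\dots,U_m$ in the set of directions far from $J$, and use \eqref{e:metric} to choose unit vectors $e_i\in U_i^\perp$ with $|\pr_{W_J}e_i|\ge2\beta_j$.
\end{proof}

\begin{definition}\label{d:system}
Suppose that a compact set $F_J\subseteq B$ is given for every cell $J$, and that $F_{J_1(W)}\supseteq F_{J_2(W)}\supseteq\cdots$ for every $W$. Put $E_W=\bigcap_jF_{J_j(W)}$. We call $(F_J)$ a \emph{selective system} for $h$ if
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item there is $c>0$ such that $\HH^h(E_{\vec V}\cap V)\ge c$ for every flat $V$ meeting $[0,1]^d$,
\item $\HH^h(E_{\vec V}\cap V)<\infty$ for every flat $V$,
\item $\HH^h_\infty(F_J\cap V)\le2^{-j}/|\PP_j|$ whenever $\vec V$ is far from $J\in\PP_j$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:system}
If there is a selective system for $h$, then for every Borel function $f\colon A(d,k)\to[0,\infty]$ there is a Borel set $M\subseteq\R^d$ such that $\HH^h(M\cap V)=f(V)$ for every flat $V$.
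\end{proposition}

\begin{proof}
Let $K_V=V\cap(E_{\vec V}+\Z^d)$, and let $\nu_V$ be the restriction of $\HH^h$ to $K_V$. By (ii), applied to the translates of $V$, the measure $\nu_V$ is finite on bounded sets. There are infinitely many $z\in\Z^d$ such that $V$ meets $[0,1]^d+z$ and the balls $B+z$ are pairwise disjoint. Hence $\nu_V(\R^d)=\infty$ by (i).

We claim that $V\mapsto\nu_V(A)$ is a Borel function for every Borel set $A$. If $C$ is compact, then an open cover of $V\cap C$ also covers $V'\cap C$ for all $V'$ close to $V$. So $V\mapsto\HH^h_\delta(V\cap C)$ is upper semicontinuous. Moreover, $K_V\cap C$ is the intersection of the decreasing compact sets $V\cap C\cap(F_{J_j(\vec V)}+\Z^d)$, and therefore
\[\nu_V(C)=\lim_{\delta\to0}\lim_{j\to\infty}\HH^h_\delta\big(V\cap C\cap(F_{J_j(\vec V)}+\Z^d)\big).\]
This proves the claim for compact sets. The $\pi$-$\lambda$ theorem extends it to the Borel subsets of any closed ball, and monotone convergence extends it to all Borel sets.

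Next we collect the points of $V$ that other flats might use. Let
\[N_V=V\cap\Big(\Z^d+\bigcap_{i\ge1}\ \bigcup_{j\ge i}\ \bigcup\{F_J : J\in\PP_j,\ \vec V\text{ is far from }J\}\Big).\]
By (iii), for each $z\in\Z^d$ the corresponding part of $N_V$ has $\HH^h_\infty$ content at most $\sum_{j\ge i}2^{-j}$ for every $i$. Thus $\HH^h(N_V)=0$. If $W\ne\vec V$, then $\vec V$ is far from $J_j(W)$ for all large $j$. Since distinct parallel flats are disjoint, it follows that
\begin{equation}\label{e:foreign}
V\cap K_{V'}\subseteq N_V\qquad\text{for every flat }V'\ne V.
\end{equation}
In particular, the sets $A_V=K_V\setminus N_V$ are pairwise disjoint. The set $\{(V,x) : x\in A_V\}$ is Borel, as its definition involves only countable unions and intersections.

Choose a Borel injection $\iota_0\colon\R^d\to[0,1)$, and let $\iota(x)=\lfloor|x|\rfloor+\iota_0(x)$. Then $\iota$ is injective and the sets $\{\iota<t\}$ are bounded for finite $t$. As $\nu_V$ has no atoms, the function $t\mapsto\nu_V(\{\iota<t\})$ is continuous, and it increases from $0$ to $\infty$. Let $t(V)\in[0,\infty]$ be the least $t$ at which it takes the value $f(V)$. The function $t(V)$ is Borel, because $t(V)\le t$ if and only if $\nu_V(\{\iota<t\})\ge f(V)$. Define
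\[M=\bigcup_{V\in A(d,k)}\{x\in A_V : \iota(x)<t(V)\}.\]
This is the image of a Borel set under the projection $(V,x)\mapsto x$, which is injective on that set. So $M$ is Borel by the Lusin--Souslin theorem \cite[15.1]{Kec}. By \eqref{e:foreign}, the set $M\cap V$ differs from $K_V\cap\{\iota<t(V)\}$ only inside $N_V$, hence its measure is $f(V)$.
\end{proof}

\section{Random plates}\label{sec:plates}

In this section $h(r)=r^s$, where $0<s<k$, and $\kappa=\min\{1,k-s\}$. A \emph{state} is a pair $(u,\Omega)$, where $\Omega\subseteq B$ is open and $u\ge0$ is a continuous function whose support lies in $\Omega$.

The next lemma moves the mass of $u$ onto thin plates orthogonal to a given vector. It is essential that (a) holds for all flats and that $C_0$ does not depend on the state. This lets us apply the lemma as often as we like with the same $\alpha$.

\begin{lemma}\label{l:plates}
There is a constant $C_0=C_0(d,k,s)$ with the following property. Let $(u,\Omega)$ be a state with $\int_Vu\le1$ for all flats $V$. Let $e$ be a unit vector, and let $0<\alpha\le\beta\le1$ and $0<\varepsilon<1$. Then there is a state $(u',\Omega')$ with $\overline{\Omega'}\subseteq\Omega$ such that for every flat $V$, writing $\gamma_V=|\pr_{\vec V}e|$, we have
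\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $|\int_Vu'-\int_Vu|\le\varepsilon$,
\item if $\max\{\alpha,\gamma_V\}\ge\beta$, then $[u']_V\le\max\{C_0,[u]_V+\varepsilon\}$,
\item if $\gamma_V\le\alpha$, then $\HH^s_\varepsilon(\overline{\Omega'}\cap V)\le C_0(\alpha/\beta)^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction depends on a small parameter $\rho>0$, and `with high probability' means with probability tending to $1$ as $\rho\to0$. Constants denoted by $C$ or $C_1$ depend only on $d,k,s$. Those implicit in $O(\cdot)$ may depend on all the data except $\rho$.

Consider the open ellipsoid
\[P=\{x : |x-\langle x,e\rangle e|^2+\alpha^{-2}\langle x,e\rangle^2<\rho^2\}.\]
Rescaling a fixed smooth bump function, we get $\psi\ge0$ with compact support in $P$, integral $1$ over $\R^d$, and $\psi\le C\alpha^{-1}\rho^{-d}$. Let $X$ be a Poisson point process with intensity $\Lambda u(x)\,dx$, where
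\[\Lambda=\alpha^{\kappa-1}\beta^{-\kappa}\rho^{k-s-d}.\]
The sets $y+P$ with $y\in X$ are called \emph{plates}. Put
\[\Omega'=X+P,\qquad u'(x)=\Lambda^{-1}\sum_{y\in X}\psi(x-y).\]
For small $\rho$ this is almost surely a state with $\overline{\Omega'}\subseteq\Omega$. Each summand of $u'$ is bounded by
\begin{equation}\label{e:height}
\Lambda^{-1}\|\psi\|_\infty\le C(\beta/\alpha)^\kappa\rho^{s-k}.
\end{equation}

\textbf{Step 1:} There is $r_0\in(0,\frac12]$, independent of $\rho$, such that with high probability every disc of radius $r\in[\rho,r_0]$ meets at most $C(r/\rho)^s$ plates.

The expected number of points of $X$ within distance $2\rho$ of a fixed disc of radius $r\ge\rho$ is at most
\[C\Lambda\|u\|_\infty r^k\rho^{d-k}=Ar^{k-s}(r/\rho)^s,\]
where $A$ does not depend on $r$ or $\rho$. Choose $r_0\le\frac12$ with $3Ar_0^{(k-s)/2}\le1$. If $r\le r_0$ and $K\ge1$, then by \eqref{e:poisson} this number of points exceeds $K(r/\rho)^s$ with probability at most
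\[r^{(k-s)K(r/\rho)^s/2}.\]
For $r\le\sqrt\rho$ this is at most $\rho^{(k-s)K/4}$. For $r\ge\sqrt\rho$ it is at most $2^{-(k-s)K\rho^{-s/2}/2}$, which is smaller still when $\rho$ is small.

There is a family of at most $\rho^{-C_1}$ discs with radii in $[\rho,r_0]$ such that every disc of radius $r\in[\rho,r_0]$ meeting $B$ lies in the $\rho$-neighbourhood of a member of radius at most $2r$. Choosing $K$ with $(k-s)K/4>C_1$ and applying the union bound completes this step.

\textbf{Step 2:} Let $3B$ be the ball concentric with $B$ of three times its radius. With high probability,
\begin{equation}\label{e:approx}
\Big|\int_Du'-\int_Du\Big|\le\varepsilon r_0^s\qquad\text{for every disc }D\subseteq3B.
\end{equation}

For a fixed $D$ we have $\int_Du'=\sum_{y\in X}g(y)$, where $0\le g=O(\rho^s)$ by \eqref{e:height}. The mean of this sum is $\int_Du*\psi$. It is at most $1$, and it tends to $\int_Du$ uniformly in $D$ as $\rho\to0$. By \eqref{e:bernstein}, the probability that $|\int_Du'-\int_Du|>\varepsilon r_0^s/2$ decays faster than any power of $\rho$, uniformly in $D$.

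With high probability $|X|\le\rho^{-d-1}$, and then $u'$ and its Lipschitz constant are at most $\rho^{-C}$. In that case both integrals change by $o(1)$ if the centre, radius and direction of $D$ are changed by a sufficiently high power of $\rho$. So a union bound over polynomially many discs proves \eqref{e:approx}. Taking $D=V\cap B$ gives (a).

\textbf{Step 3:} The conclusions of Steps 1 and 2 imply (b).

Let $D\subseteq V$ be a disc of radius $r$, and let $t=\min\{r,\rho\}$. The intersection of $D$ with a plate has diameter at most $2t$. Its width in some direction parallel to $V$ is at most $2\alpha\rho/\beta$: this is trivial if $\alpha=\beta$, and if $\gamma_V\ge\beta$ it holds in the direction of $\pr_{\vec V}e$. Since $\kappa\le1$ and $k-\kappa\ge s$, the volume of the intersection is at most
\[Ct^{k-1}\min\{t,\alpha\rho/\beta\}\le Ct^{k-\kappa}(\alpha\rho/\beta)^\kappa\le Ct^s\rho^{k-s}(\alpha/\beta)^\kappa.\]
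By \eqref{e:height}, each plate therefore contributes at most $Ct^s$ to $\int_Du'$. If $r\le r_0$, then Step 1 shows that $D$ meets at most $C(r/t)^s$ plates, so $\int_Du'\le Cr^s$. If $r\ge r_0$ and $D\subseteq3B$, then \eqref{e:approx} gives $\int_Du'\le([u]_V+\varepsilon)(2r)^s$. A disc that meets $B$ and is not contained in $3B$ has a larger diameter than $V\cap B$ and carries no more mass, so it can be ignored. This proves (b).

\textbf{Step 4:} With high probability (c) holds.

Let $\gamma_V\le\alpha$ and $e'=e-\pr_{\vec V}e$. For $x\in\overline P$ we have $|\langle x,e'\rangle|\le2\alpha\rho$, and $|e'|\ge\frac12$ if $\alpha\le\frac12$. So the projection of $2\overline P$ onto $\vec V^\perp$ has $(d-k)$-dimensional volume at most $C\alpha\rho^{d-k}$; for $\alpha>\frac12$ this bound is trivial. The integral of $u$ over each translate of $V$ is at most $1$, so Fubini's theorem gives
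\[\mathbb{E}\,|X\cap(V+2\overline P)|\le C\Lambda\alpha\rho^{d-k}=C(\alpha/\beta)^\kappa\rho^{-s}.\]
By \eqref{e:poisson}, the probability that $|X\cap(V+2\overline P)|$ exceeds six times the right-hand side decays faster than any power of $\rho$.

Choose polynomially many flats $V'$ with $\gamma_{V'}\le\alpha$ such that, whenever $\gamma_V\le\alpha$, the set $V\cap B$ lies within distance $\alpha\rho$ of one of them. If $y+\overline P\subseteq B$ meets $V$, then $y\in V'+2\overline P$ for this $V'$. Hence with high probability every $V$ with $\gamma_V\le\alpha$ meets the closures of at most $C(\alpha/\beta)^\kappa\rho^{-s}$ plates. These have diameter $2\rho<\varepsilon$, and (c) follows.
\end{proof}

\begin{theorem}\label{t:main}
Let $0<s<k$. For every Borel function $f\colon A(d,k)\to[0,\infty]$ there is a Borel set $M\subseteq\R^d$ such that $\HH^s(M\cap V)=f(V)$ for every $V\in A(d,k)$.
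\end{theorem}

\begin{proof}
By Proposition \ref{p:system} it suffices to construct a selective system. Start with a state $(u_0,\interior B)$ such that $u_0$ is a positive constant on the $1$-neighbourhood of $[0,1]^d$, and $\int_Vu_0\le\frac12$ for every $V$. There is $c\in(0,\frac14]$ with $\int_Vu_0\ge2c$ for all $V$ meeting $[0,1]^d$. Also $\sup_V[u_0]_V<\infty$, since $s<k$.

We define a state $(u_J,\Omega_J)$ for each $J\in\PP_j$ by recursion on $j$, starting from the state of the parent cell, or from the initial state if $j=1$. Choose $\alpha\le\beta_j$ with
\[C_0(\alpha/\beta_j)^\kappa\le2^{-j}/|\PP_j|,\]
and take $e_1,\dots,e_m$ from Fact \ref{f:vectors}. Apply Lemma \ref{l:plates} successively with $e=e_1,\dots,e_m$, using this $\alpha$ and $\beta=\beta_j$. Then apply it once more with $\alpha=\beta=1$ and any $e$. In all these steps use $\varepsilon=2^{-j}c/(m+1)$. Let $(u_J,\Omega_J)$ be the result, and put $F_J=\overline{\Omega_J}$.

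Along any chain of cells the values of $\varepsilon$ add up to at most $c$. By (a), the integrals over flats therefore never exceed $1$, and the lemma remains applicable.

If $\vec V$ is far from $J$, then (c) applies to $V$ in one of the first $m$ steps. The later steps only shrink the open set, so condition (iii) of Definition \ref{d:system} holds. In the last step (c) applies to every flat, which gives $\HH^s_{2^{-j}}(F_J\cap V)\le C_0$, and hence (ii).

Finally, let $V$ meet $[0,1]^d$ and let $W=\vec V$. Part (b) applies to $V$ in every step along the chain $J_1(W),J_2(W),\dots$. So for every $j$,
\[\int_Vu_{J_j(W)}\ge c\qquad\text{and}\qquad[u_{J_j(W)}]_V\le\max\{C_0,[u_0]_V\}+c.\]
Now Lemma \ref{l:mass} yields (i).
\end{proof}

\section{Slowly vanishing gauges}\label{sec:shells}

In this section $k=1$, and $h$ is a gauge such that $h(r)/r^s$ is non-increasing for some $0<s<1$. Then $h(r)/r$ is decreasing and tends to infinity as $r\to0$.

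If $h$ vanishes very slowly, a line would meet too few random plates for a union bound to work. We use concentric spherical shells instead. A line may be tangent to a shell, but this can happen at only one point of the line, and a short interval around that point is cheap to cover.

A \emph{block} is a function $b\one_F$, where $b>0$, the set $F\subseteq B$ is compact, and the number of components of $F\cap L$ is bounded over all lines $L$. Given a point $c\notin B$ and a line $L$ with unit direction vector $v$, put
\[g_L(x)=\frac{|\langle x-c,v\rangle|}{|x-c|}.\]
This is the speed at which $|x-c|$ changes along $L$.

\begin{lemma}\label{l:shells}
Let $u=b\one_F$ be a block, let $c\notin B$, and let $0<\beta\le1$ and $\theta,\varepsilon>0$. Then there is a block $u'=b'\one_{F'}$ with $F'\subseteq F$, and for every line $L$ there is a possibly empty interval $Z_L\subseteq L$ with $h(\diam Z_L)\le\varepsilon$, such that
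\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $|\int_Iu'-\int_Iu|\le\varepsilon$ for every interval $I\subseteq L\setminus Z_L$,
\item if $g_L\ge\beta$ on $L\cap B$, then $Z_L=\emptyset$ and $[u']_L\le\max\{3,[u]_L+\varepsilon\}$,
\item if $g_L\le\theta\beta$ on $L\cap B$, then for every interval $I\subseteq L\setminus Z_L$,
\[\HH^h_\varepsilon(F'\cap I)\le2\max\{\theta,\theta^{1-s}\}\int_Iu'+\varepsilon.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a small $\delta>0$ put
\[b'=\frac{h(\delta)}{\delta},\qquad\eta=\frac{b}{b'},\qquad\lambda=\frac{\beta h(\delta)}{b}.\]
Then $\eta\lambda=\beta\delta$, and both $\eta$ and $\lambda$ tend to $0$ with $\delta$. Let
\[T=\lambda\cdot(\Z+[0,\eta]),\qquad F'=\{x\in F : |x-c|\in T\}.\]
Only finitely many shells meet $B$, and each meets a line in at most two intervals, so $u'$ is a block. Let $m_0$ bound the number of components of the sets $F\cap L$.

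Fix $\ell>0$ with $h(\ell)\le\varepsilon$. If $g_L\ge\beta$ on $L\cap B$, let $Z_L=\emptyset$. Otherwise let $Z_L$ be the interval of length $\ell$ centred at the point of $L$ nearest to $c$. There is $\tau>0$, independent of $L$ and $\delta$, such that $g_L\ge\tau$ on $(L\cap B)\setminus Z_L$.

Let $I\subseteq L\setminus Z_L$ be an interval. On a component of $F\cap I$ we can use $p=|x-c|$ as a parameter. The length element is $dp/g_L$, and $1/g_L$ is a monotone function of $p$ bounded by $1/\tau$. The integral of $\one_T-\eta$ over any interval is at most $\eta\lambda$ in absolute value. By the second mean value theorem, the integral of $u'-u=b'(\one_T(p)-\eta)$ over the component is therefore at most $2b'\eta\lambda/\tau$ in absolute value. Thus
\begin{equation}\label{e:equi}
\Big|\int_Iu'-\int_Iu\Big|\le2m_0b\lambda/\tau,
\end{equation}
which gives (a) for small $\delta$.

To prove (b), choose $r_0>0$ such that $br/\beta\le h(r)$ for all $r\le r_0$. Let $I\subseteq L$ have length $r$. If $r\le\delta$, then $\int_Iu'\le b'r\le h(r)$. If $\delta\le r\le r_0$, note that $I\cap B$ meets at most $r/\lambda+2$ shells, each in length at most $\eta\lambda/\beta=\delta$. Hence
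\[\int_Iu'\le(r/\lambda+2)h(\delta)=br/\beta+2h(\delta)\le3h(r).\]
If $r\ge r_0$ and $\delta$ is so small that the right-hand side of \eqref{e:equi} is at most $\varepsilon h(r_0)$, then $\int_Iu'\le([u]_L+\varepsilon)h(r)$.

In the situation of (c), all but at most $2m_0$ components of $F'\cap I$ cross a whole shell, so their length is at least $\eta\lambda/(\theta\beta)=\delta/\theta$. Writing $|F'\cap I|$ for the total length, we can therefore cover $F'\cap I$ by at most $2\theta|F'\cap I|/\delta+2m_0$ intervals of length $\delta/\theta$. As $h(\delta/\theta)\le\max\{1,\theta^{-s}\}h(\delta)$, for $\delta/\theta<\varepsilon$ we get
\[\HH^h_\varepsilon(F'\cap I)\le2\max\{\theta,\theta^{1-s}\}\,b'|F'\cap I|+2m_0h(\delta/\theta).\]
The last term is at most $\varepsilon$ for small $\delta$.
\end{proof}

\begin{theorem}\label{t:gauge}
Let $h$ be a gauge function such that $h(r)/r^s$ is non-increasing for some $0<s<1$. For every Borel function $f\colon A(d,1)\to[0,\infty]$ there is a Borel set $M\subseteq\R^d$ such that $\HH^h(M\cap L)=f(L)$ for every line $L$.
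\end{theorem}

\begin{proof}
Again we construct a selective system. We define blocks $u_J=b_J\one_{F_J}$ recursively, starting from $u_0=\one_B$. Let $J\in\PP_j$, and let $b\one_F$ be the block of its parent, or $u_0$ if $j=1$. Choose $0<\theta\le1$ with
\[2\theta^{1-s}(b\diam B+1)\le2^{-j-1}/|\PP_j|.\]
Put $\beta=\beta_j/2$ and $\alpha=\theta\beta/2$, and take $e_1,\dots,e_m$ from Fact \ref{f:vectors}. Choose points $c_i\notin B$ such that $(x-c_i)/|x-c_i|$ is within $\alpha$ of $e_i$ for all $x\in B$. A line with direction in $J$ then satisfies $g_L\ge\beta$ on $B$ for every centre $c_i$. A line whose direction is far from $J$ satisfies $g_L\le\theta\beta$ on $B$ for at least one of the centres.

Apply Lemma \ref{l:shells} successively with $c=c_1,\dots,c_m$ and these values of $\beta$ and $\theta$. Then apply it once more with $\beta=\frac12$, $\theta=2$ and a centre on the line $W_J$, so far away that $g_L\ge\frac12$ on $B$ whenever $\vec L\in J$. In all these steps use the same $\varepsilon$, chosen so that
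\[m(m+1)\varepsilon\le1\qquad\text{and}\qquad(2m+1)\varepsilon\le2^{-j-1}/|\PP_j|.\]
Let $u_J$ be the resulting block.

Suppose that $\vec L$ is far from $J$. Removing the intervals $Z_L$ of the first $m$ steps leaves at most $m+1$ intervals of $L$. By (a), after each of these steps their total mass is at most $b\diam B+m(m+1)\varepsilon$. Using (c) in a step where it applies, we obtain
\[\HH^h_\infty(F_J\cap L)\le m\varepsilon+2\theta^{1-s}(b\diam B+1)+(m+1)\varepsilon\le2^{-j}/|\PP_j|.\]
This is condition (iii) of Definition \ref{d:system}.

Now let $L$ be any line and $W=\vec L$. Part (b) applies to $L$ in every step along the chain $J_1(W),J_2(W),\dots$, and the values of $\varepsilon$ along this chain add up to less than $1$. So $\int_Lu_{J_j(W)}$ differs from the length of $L\cap B$ by at most $1$, and $[u_{J_j(W)}]_L$ is bounded independently of $j$ and $L$. If $L$ meets $[0,1]^d$, then $L\cap B$ has length at least $2$, and Lemma \ref{l:mass} gives (i). Part (c) in the last step of each generation gives
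\[\HH^h_{2^{-j}}(F_{J_j(W)}\cap L)\le4(\diam B+1)+1,\]
which implies (ii). The theorem now follows from Proposition \ref{p:system}.
\end{proof}

\section{A non-existence result}\label{sec:negative}

We call a planar set \emph{rectifiable} if it can be covered by countably many $C^1$ arcs and a set of length zero, and \emph{purely unrectifiable} if it meets every $C^1$ arc in length zero. A set has \emph{positive Favard length} if the lines meeting it form a set of positive measure.

We use the following standard facts; see \cite{Mat}. Almost every line misses a given set of length zero. A rectifiable Borel set of positive length has a null projection in at most one direction. By Crofton's formula, the length of a rectifiable Borel set $R$ is a constant multiple of the integral of $\#(R\cap L)$ over all lines $L$.

To reach higher dimensions later, we allow points to have multiplicities.

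\begin{theorem}\label{t:negative}
Let $n\ge1$. There is no Borel function $w\colon\R^2\to\{0,1,\dots,n\}$ such that $\{w>0\}$ is rectifiable and
\[\sum_{x\in L}w(x)\le n\]
for every line $L$, with equality for almost every $L$.
\end{theorem}

Suppose that $w$ is such a function, and let $R=\{w>0\}$. The assumptions are not affected if we remove a Borel set of length zero from $R$. So we may assume that $R$ is covered by $C^1$ arcs $\Gamma_1,\Gamma_2,\dots$, and that whenever $x\in R\cap\Gamma_j$, the point $x$ is not an endpoint of $\Gamma_j$ and the set $\{y\in\Gamma_j : w(y)=w(x)\}$ has density $1$ in $\Gamma_j$ at $x$. In particular, $R$ has positive length in every neighbourhood of every point of $\overline R$.

Call a line $L$ \emph{regular} if $\sum_{x\in L}w(x)=n$ and $L$ is not tangent to any $\Gamma_j$. By Sard's theorem, applied in each direction, almost every line is regular.

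The first of our two lemmas is a density argument of Steinhaus type. Measure arguments about secants have been used for two-point sets before; see \cite{DvM,Mau}.

\begin{lemma}\label{l:isolation}
If $L$ is regular, then $L\cap\overline R=L\cap R$.
\end{lemma}

\begin{proof}
We may assume that $L$ is horizontal. Let $L\cap R=\{x_1,\dots,x_m\}$ and $z_0\in L\setminus R$. Denote by $\sigma_z(x)$ the slope of the line through $z$ and $x$. For each $i$ choose a short subarc $\gamma_i$ around $x_i$ of one of the arcs $\Gamma_j$. We can do this so that the $\gamma_i$ are pairwise disjoint and avoid $z_0$, and $\sigma_{z_0}$ is a $C^1$ diffeomorphism from $\gamma_i$ onto an interval around $0$. Let $Y_i=\{x\in\gamma_i : w(x)\ne w(x_i)\}$.

By the density assumption there is $\eta>0$ such that each $\sigma_{z_0}(\gamma_i)$ contains $[-2\eta,2\eta]$, and each $\sigma_{z_0}(Y_i)\cap[-2\eta,2\eta]$ has measure less than $\eta/(2m)$. As $z\to z_0$, the function $\sigma_z$ converges to $\sigma_{z_0}$ in $C^1(\gamma_i)$. So for $z$ close to $z_0$, each $\sigma_z(\gamma_i)$ contains $[-\eta,\eta]$, and each $\sigma_z(Y_i)\cap[-\eta,\eta]$ has measure less than $\eta/m$. Hence some line through $z$ meets every $\gamma_i\setminus Y_i$. The sum of $w$ over this line is at least $n+w(z)$, so $w(z)=0$. Thus $z_0\notin\overline R$.
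\end{proof}

The second lemma says that a change in the number of intersection points cannot be compensated by a distant part of $R$.

\begin{lemma}\label{l:separation}
Let $Q$ be a closed rectangle, and let $\ell$ be a line meeting its interior such that the two points of $\ell\cap\partial Q$ lie outside $\overline R$. Then
\[N_Q(L)=\sum_{x\in L\cap Q}w(x)\]
is equal to a constant for almost all lines $L$ in some neighbourhood of $\ell$.
\end{lemma}

\begin{proof}
Apply a projective transformation which maps $\ell$ to the $x$-axis and $\ell\cap\interior Q$ to its positive half. The two points of $\ell\cap\partial Q$ go to the origin and to infinity. We discard the finitely many points of $R$ that are sent to infinity. Rectifiability and null sets of lines are preserved, and we keep the notation $R$ and $w$.

Parametrize the lines near $\ell$ as $y=a+tx$. Since $R$ avoids neighbourhoods of the two special points, there are $0<c<C$ and $\eta>0$ with the following property. For $|t|,|a|<\eta$, the line $y=a+tx$ meets $R$ only in the sets
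\[R_+=R\cap([c,C]\times[-1,1])\qquad\text{and}\qquad R_-=R\cap([-C,-c]\times[-1,1]),\]
and the intersection points coming from $Q$ are exactly those in $R_+$. Let $N_\pm(t,a)$ be the sum of $w$ over the points of $R_\pm$ on this line. In this range $N_+=N_Q$ and $N_++N_-=n$ almost everywhere. By Crofton's formula, $R_\pm$ have finite length.

Let $\chi$ be a smooth function with support in $(-\eta,\eta)^2$ which equals $1$ on a disc $\Delta$ around the origin, and put $g_\pm=\chi N_\pm$. Let $(\tau_1,\tau_2)$ be a unit tangent of $R$ at $(x,y)$. The area formula for the map $(x,y)\mapsto y-tx$ shows that the Fourier transform of $g_\pm$ is
\[\widehat{g_\pm}(\sigma,\xi)=\int_{R_\pm}w(x,y)e^{-i\xi y}\int_\R\chi(t,y-tx)\,|\tau_2-t\tau_1|\,e^{-it(\sigma-\xi x)}\,dt\,d\HH^1(x,y).\]
The second derivative of $t\mapsto\chi(t,y-tx)|\tau_2-t\tau_1|$ is a measure of uniformly bounded total variation. So the inner integral is $O(|\sigma-\xi x|^{-2})$.

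Write $\zeta=(\sigma,\xi)$. If $\sigma\xi\le0$, then $|\sigma-\xi x|\ge|\sigma|+c|\xi|$ on $R_+$, so $\widehat{g_+}(\zeta)=O(|\zeta|^{-2})$. If $\sigma\xi\ge0$, the same estimate holds for $\widehat{g_-}$, and hence for $\widehat{g_+}=n\widehat\chi-\widehat{g_-}$. Therefore $\widehat{g_+}(\zeta)=O((1+|\zeta|)^{-2})$ on the whole plane. By Plancherel's theorem, as $v\to0$,
\[\|g_+(\cdot+v)-g_+\|_2^2=O\left(\int_{\R^2}\frac{\min\{1,|v|^2|\zeta|^2\}}{(1+|\zeta|)^4}\,d\zeta\right)=O\left(|v|^2\log\frac1{|v|}\right).\]
On $\Delta$ the function $g_+$ takes integer values, and $|j|\le j^2$ for integers $j$. So the $L^1$ norm of $g_+(\cdot+v)-g_+$ on any compact subset of $\Delta$ is $o(|v|)$. This means that the distributional gradient of $g_+$ vanishes on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:negative}]
After a rotation and a translation, almost every vertical line is regular, and so is the $y$-axis. Let $x_1,\dots,x_m$ be the points of $R$ on the $y$-axis, and choose disjoint short subarcs $\gamma_i$ through them as before. The set of those $a$ for which the line $x=a$ is regular and meets each $\gamma_i$ at a point of weight $w(x_i)$ has density $1$ at $0$. By Lemma \ref{l:isolation}, such a line contains no other points of $\overline R$.

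Choose a segment of the $y$-axis centred at $x_1$ and containing no other $x_i$. Its endpoints lie outside $\overline R$, again by Lemma \ref{l:isolation}. Widening this segment slightly to both sides, up to lines of the above kind, we get a rectangle $Q$ with $x_1$ in its interior such that $\partial Q\cap\overline R$ consists of two points, one on each vertical side. Let $\ell_0$ be the line through these two points.

The set $R\cap Q$ has positive length, whereas $R\cap\ell_0$ is finite. By symmetry we may therefore assume that $R\cap Q$ has a point above $\ell_0$. Let $\ell$ be the highest line parallel to $\ell_0$ that meets $\overline R\cap Q$, say at $z$. Then $z\in\interior Q$, and Lemma \ref{l:separation} applies to $\ell$.

Every neighbourhood of $\ell$ contains a non-empty open set of lines passing above $\overline R\cap Q$, and on these lines $N_Q=0$. On the other hand, $R$ has positive length in every neighbourhood of $z$, so every neighbourhood of $\ell$ contains a set of lines of positive measure on which $N_Q>0$. This contradicts Lemma \ref{l:separation}.
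\end{proof}

\begin{corollary}\label{c:sigma}
Let $n\ge1$. No Borel set $M\subseteq\R^d$ of $\sigma$-finite $\HH^{d-k}$ measure meets every $k$-dimensional affine subspace in exactly $n$ points.
\end{corollary}

\begin{proof}
Suppose that $M$ is such a set. Let $m=d-k+1\ge2$, let $\pi\colon\R^d\to\R^m$ be a coordinate projection, and let $w(y)$ be the number of points of $M\cap\pi^{-1}(y)$. The sum of $w$ over every line is $n$, and $w$ is Borel by the Lusin--Novikov theorem \cite[18.10]{Kec}. The set $\{w>0\}=\pi(M)$ has $\sigma$-finite $\HH^{m-1}$ measure.

A set of finite $\HH^{m-1}$ measure meets almost every translate of a given plane in finite length \cite[Theorem 7.7]{Mat}. So there is a plane in which $\{w>0\}$ has $\sigma$-finite length. Split this planar set into a rectifiable Borel set $R$ and a purely unrectifiable set. By Besicovitch's projection theorem \cite[Theorem 18.1]{Mat}, almost every line misses a purely unrectifiable Borel set of $\sigma$-finite length. Thus $w\one_R$ contradicts Theorem \ref{t:negative}.
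\end{proof}

\begin{corollary}\label{c:favard}
Every Borel $n$-point set in the plane contains a purely unrectifiable compact set of positive Favard length.
\end{corollary}

\begin{proof}
Let $M$ be such a set. By Crofton's formula, the rectifiable Borel subsets of $M$ lying in a given disc have uniformly bounded length. By exhaustion, there is a rectifiable Borel set $R\subseteq M$ such that $M\setminus R$ is purely unrectifiable. Theorem \ref{t:negative} for $w=\one_R$ shows that the lines meeting $M\setminus R$ have positive measure. The Lusin--Novikov theorem gives a Borel choice of a point of $M\setminus R$ on each of them. By Lusin's theorem this choice is continuous on a compact set of lines of positive measure, and the image of that set is as required.
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

Mauldin \cite{Mau} observed that Question \ref{q:two} would have a negative answer if purely unrectifiable sets of positive length always contained three collinear points. By Corollary \ref{c:favard}, it would be enough to answer the following.

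\begin{question}
Does every purely unrectifiable compact planar set of positive Favard length contain three collinear points?
\end{question}

\begin{remark}
The proof of Lemma \ref{l:isolation} shows that the lines joining two rectifiable pieces cover an open set. One should not expect this to follow from large projections alone: by \cite{BEKNP}, the set of midpoints of pairs of points of a compact set can be nowhere dense even if all its projections are intervals.
\end{remark}

Theorem \ref{t:gauge} does not cover gauges very close to length, for which tilting the shells by a fixed angle saves almost nothing.

\begin{question}
Let $h(r)=r\log(1/r)$ for small $r$. Is there a planar Borel set $M$ with $\HH^h(M\cap L)=1$ for every line $L$?
\end{question}

Finally, we made no attempt to minimize the Borel class of $M$. Recall that $n$-point sets are never $F_\sigma$.

\begin{question}
Let $0<s<k$. Is there a closed set $M\subseteq\R^d$ with $\HH^s(M\cap V)=1$ for every $V\in A(d,k)$?
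\end{question}

\end{document}
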